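\documentclass[10pt,leqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\eit}{\tilde e_i}
\newcommand{\fit}{\tilde f_i}
\newcommand{\ov}{\overline}
\newcommand{\bl}{\bar\ell}
\newcommand{\ar}[1]{\xrightarrow{#1}}

\begin{document}

\title{\bf A Short Proof of the Young Wall Realization\\ for Classical Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof, in all four classical types, of the Young wall
realization of $B(\la)$ due to Kang, Kim, Lee and Shin. Their conditions on a
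wall amount to linear inequalities among its row lengths, and simple
invariants show that the Kashiwara operators preserve these inequalities.
\end{abstract}

\section*{Introduction}

Let $\g$ be a classical Lie algebra and let $B(\la)$ be the crystal of its
irreducible module with dominant integral highest weight $\la$ \cite{Kas91}.
Kashiwara and Nakashima described $B(\la)$ by tableaux \cite{KN}. Kang later
described the level one crystals of affine algebras by {\it Young walls}
\cite{Kang}. In \cite{KKLS}, Kang, Kim, Lee and Shin located a copy of $B(\la)$
among these walls. It consists of the walls between two given walls $H_\la$
and $L_\la$ that satisfy up to five conditions {\bf (Y1)}--{\bf (Y5)}, each of
which compares two regions of the wall.

\vskip 3mm
The proof in \cite{KKLS} examines the local configurations in which one added
block could destroy one of the conditions. It is carried out for the operators
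$\fit$ in type $B_n$; the condition {\bf (Y3)}, the operators $\eit$ and the
other types are left to the reader. Kim and Shin converted the walls into
tableaux \cite{KS}. One can also approach the theorem through the duals of
Kashiwara--Nakashima tableaux (see \cite[\S 2]{Kwon3}), but this moves the case
analysis to \cite{KN}, on which the description of tableaux by split columns
in \cite{Lec} depends as well. Recently Gerber and Gruber described the highest
component of a tensor product in any finite type by means of Demazure crystals
\cite{GG}. To extract conditions on walls from their result, one would still
have to determine the crystals of single columns and compute their keys.

\vskip 3mm
Here we prove the theorem directly, for all four types, treating $\eit$ and
$\fit$ together. Besides the general theory of crystal bases, we use only
Kang's theorem on the affine crystal of Young walls. The idea is as follows.
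Cut a wall into segments, one for each summand of $\la$. From the row lengths
of two adjacent segments $Z$ and $X$ we form three functions $M_Z$, $M_X$ and
$M$, and the four conditions {\bf (Y2)}--{\bf (Y5)} become
\[
M(a)\le \min\{M_Z(c),\,M_X(c),\,\nu\}\qquad (a\le c),
\]
where $\nu$ is $n$ or $n-1$. The smallest slack in each of these families of
inequalities is, up to a constant, the extreme weight of a monotone path in a
$0$-$1$ matrix. Such weights are invariant under crystal operators of type $A$.
This disposes of every color except $n$ (and $n-1$ in type $D_n$). For those
colors, the question reduces to a single pair of letters.

\vskip 3mm
Several ingredients have precedents. The plan of proving stability and then
uniqueness of the highest weight vector is that of \cite{KN,KKLS}. Encoding a
tableau column by two columns of type $A$, so that type $A$ combinatorics
handles a Levi subalgebra, is the idea of Kwon's spinor model
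\cite{Kwon1,Kwon3}. Lemma \ref{lem:path} is an elementary instance of the
invariance of Greene's statistics \cite{Gr}, and belongs to the theory of
double crystals of binary matrices \cite{vL}. The inequalities
$M(a)\le M_W(c)$ are a numerical form of the comparison of split columns in
\cite{Sh,Lec}. We do not use any result of these papers.

\vskip 3mm
The conditions in \cite{KKLS} are given largely by pictures, and Section 2
puts them in coordinates. In type $D_n$, two conventions that are not stated
there are needed for the theorem to hold. They are explained in Remark
\ref{rem:D}.

\section{Young walls and words}

We refer to \cite{HK,Kas91} for crystal bases. The pair $(\g,\widehat\g)$ is
one of
\[
(A_n,A_n^{(1)}),\quad (C_n,A_{2n-1}^{(2)}),\quad (B_n,B_n^{(1)}),\quad
(D_n,D_n^{(1)}),
\]
with $n\ge 1,3,3,4$ respectively. In these four cases we put
\[
N=n+1,\quad n,\quad n,\quad n-1 .
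\]
A color $i$ is {\it central} if $N\le i\le n$. We write $\la_i$ and $h_i$ for
the fundamental weights and simple coroots of $\g$. For a statement $P$, the
symbol $[P]$ is $1$ if $P$ holds and $0$ otherwise.

A Young wall is obtained by stacking finitely many colored blocks on a
ground-state wall, following a fixed pattern and leaving no gap to the right of
a block \cite{Kang}. In type $A_n$ the blocks are unit cubes, whose colors
increase by one modulo $n+1$ upward and to the right. In the other types each
column repeats the pattern
\[
0|1,\ 2,\ \dots,\ N-1,\ \text{central cube},\ N-1,\ \dots,\ 2 .
\]
Here $0|1$ is a cube made of two blocks of half thickness. The central cube is
one $n$-block in type $C_n$, two $n$-blocks of half height in type $B_n$, and
two blocks $(n-1)|n$ of half thickness in type $D_n$. Half-thickness blocks of
a given color alternate between the front and back {\it layers} from one column
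to the next. In these three types, a wall is {\it proper} if no two columns
ending in a complete cube have equal height; in type $A_n$ all walls are
proper. A proper wall is {\it reduced} if no column can be lowered by a full
cycle of the pattern to give another proper wall. Let $\Y(\La)$ be the set of
reduced proper walls on the ground-state wall of a level one weight $\La$.

The possible states of a column with a prescribed number of $0$-blocks form a
{\it period}. With an $i$-arrow for the addition of an $i$-block, a period is
the crystal of the vector representation of $\g$:
\[
\begin{array}{ll}
A_n:& 1\ar{1}2\ar{2}\cdots\ar{n}n+1,\\[1mm]
C_n:& 1\ar{1}\cdots\ar{n-1}n\ar{n}\ov n\ar{n-1}\cdots\ar{1}\ov 1,\\[1mm]
B_n:& 1\ar{1}\cdots\ar{n-1}n\ar{n}0\ar{n}\ov n\ar{n-1}\cdots\ar{1}\ov 1,\\[1mm]
D_n:& 1\ar{1}\cdots\ar{n-2}n-1\ar{n-1}n\ar{n}\ov{n-1}\ar{n-2}\cdots\ar{1}\ov1\\
    & \text{together with }\ n-1\ar{n}\ov n\ar{n-1}\ov{n-1}.
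\end{array}
\]
(The lowest period is truncated by the ground state.) Thus each column has a
{\it letter}. We write $\preceq$ for the order on letters generated by the
arrows; it is inclusion of sets of colored blocks. Reading the letters from
left to right gives the {\it word} of a wall.

\begin{thm}[{\cite[\S 7]{Kang}}]\label{thm:Kang}
The crystal $\Y(\La)$ is isomorphic to $B(\La)$, and taking words is an
isomorphism from $\Y(\La)$ onto the path realization of $B(\La)$.
\end{thm}

For $1\le i\le n$ this gives the following rule. Replace each letter $b$ by
$\varepsilon_i(b)$ minus signs followed by $\varphi_i(b)$ plus signs, and
cancel $(+,-)$-pairs as matching brackets. A ground-state tail contributes just
the plus signs of its right-most letter. Then $\fit$ adds an $i$-block at the
left-most surviving $+$, and $\eit$ removes one at the right-most surviving
$-$. The result is $0$ if there is no such sign. Neither operator changes the
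matching, so:

\begin{itemize}
\item[{\bf (S)}] For a fixed interval of positions, the property that some $+$
precedes some $-$ in that interval is unaffected by $\eit$ and $\fit$.
\end{itemize}

After deleting the $0$-arrows, every connected component of $B(\La)$ is the
crystal of a finite dimensional irreducible $U_q(\g)$-module.

\section{The Realization Theorem}

Let $\omega_i$ ($1\le i\le n$) be the weight of the word $1\,2\cdots i$, and let
$\omega_0=0$. In type $D_n$, let $\omega_{n+1}=2\la_{n-1}$ be the weight of
$1\,2\cdots(n-1)\,\ov n$. Every dominant integral weight has a unique expression
\begin{equation}\label{eq:la}
\la=\omega_{i_1}+\cdots+\omega_{i_t}+\xi,\qquad 1\le i_1\le\cdots\le i_t,
\end{equation}
in which $\xi$ is zero or a spin weight ($\la_n$ in type $B_n$; $\la_{n-1}$ or
$\la_n$ in type $D_n$), and in which, for $D_n$, neither of $\omega_n,\la_n$
occurs together with either of $\omega_{n+1},\la_{n-1}$.

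\vskip 3mm
We first recall the walls $H_\la$ and $L_\la$. From right to left, the word of
$H_\la$ consists of the above words for $\omega_{i_1},\dots,\omega_{i_t}$ and
then a ground-state tail. The tail ends in $\ov1$ (in $n+1$ for $A_n$) if
$\xi=0$. Otherwise it is $\cdots 0\,0$ in type $B_n$, and it is
$\cdots\ov n\,n$ or $\cdots n\,\ov n$ in type $D_n$, for $\xi=\la_n$ or
$\la_{n-1}$ respectively. Each column is as low as its letter and its left
neighbor allow. Hence $H_\la$ is a reduced proper wall of $\g$-weight $\la$.
Its tail determines $\La$. (This is the $\La$ used in the examples of
\cite{KKLS}; some parities in the table printed there are incorrect.)

The $t$ groups of columns are the {\it ordinary segments}. If $\xi\ne0$, the
whole tail is one more segment, the {\it spin segment}. For a segment $W$, we
write $|W|$ for its width and $w_1,w_2,\dots$ for its letters, {\it numbered
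from the right}.

Let $G(\la)$ be the set of walls in $\Y(\La)$ with the same $0$-blocks as
$H_\la$. If $\xi=0$, their tail is that of $H_\la$: its right-most column cannot
grow without a $0$-block, and it obstructs the other columns. Moreover, in a
wall of $G(\la)$,
\begin{equation}\label{eq:inc}
\begin{array}{l}
\text{the letters of a segment increase strictly from left to right,}\\
\text{except that $0$ may repeat in $B_n$ and $n,\ov n$ may alternate in $D_n$.}
\end{array}
\end{equation}
In type $A_n$ this holds because the columns of a segment have equal heights in
$H_\la$. In the other types the periods of these columns occupy the same rows.
By properness, two neighbors of the same shape end in a half-height block or in
a lone half-thickness block, which gives the two exceptions.

In type $D_n$, define the {\it orientation} $\sigma(W)$ to be $(-1)^{p-1}$ if
$w_p=n$, to be $(-1)^p$ if $w_p=\ov n$, and to be $0$ if neither letter occurs.
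By \eqref{eq:inc} this does not depend on $p$. It records the layer of the lone
central blocks.

The wall $L_\la$ has the same $0$-blocks as $H_\la$. Its segments have
$w_p=n+2-p$ in type $A_n$, and $w_p=\ov p$ for $p\le N$ in the other types. The
remaining columns of a spin segment are in the ground state. In type $D_n$, a
segment of width $n$ has $w_n\in\{n,\ov n\}$ and the same orientation as in
$H_\la$. Set
\[
F(\la)=\{Y\in\Y(\La)\mid H_\la\subset Y\subset L_\la\}\subset G(\la).
\]

For $1\le c\le N$, put
\[
\ell_W(c)=\#\{p\mid w_p\succ c\},\qquad \bl_W(c)=\#\{p\mid w_p\succeq\ov c\},
\]
and let $\ell_W(0)=|W|$, $\bl_W(0)=0$. These are the lengths of the lower and
upper rows of color $c$ in the period of $W$, which we call {\it row $c$} and
{\it row $\ov c$}. Rows $N$ and $\ov N$ coincide in type $C_n$. They are the
two halves of the central row in type $B_n$, and its longer and shorter layers
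in type $D_n$. In type $A_n$ only $\ell_W$ is used. By \eqref{eq:inc},
\begin{equation}\label{eq:rows}
w_p\succ c\iff p\le\ell_W(c),\qquad w_p\succeq\ov c\iff p\le\bl_W(c).
\end{equation}

From now on, $X$ denotes an ordinary segment, with width $m$ and letters $x_p$,
and $Z$ denotes the segment immediately to its left, with letters $y_p$.

\begin{defi}[\cite{KKLS}]\label{def:Y}
The set $Y(\la)$ consists of the walls in $F(\la)$ that satisfy {\bf (Y2)} in
type $A_n$, {\bf (Y1)}--{\bf (Y4)} in types $C_n$ and $B_n$, and
{\bf (Y1)}--{\bf (Y5)} in type $D_n$. Here $(Z,X)$ runs over all adjacent
pairs, and $1\le c\le N$.
\begin{itemize}
\item[{\bf (Y1)}] Every ordinary segment $W$ satisfies
$\bl_W(c)\le\ell_W(c)-\max(|W|-c,0)$ for $c<n$. In type $D_n$, a segment of
width $n$ has the same orientation as in $H_\la$.

\item[{\bf (Y2)}] $x_p\preceq y_p$ for $1\le p\le m$.

\item[{\bf (Y3)}] If $1\le s\le r\le m$ and $c=n-(r-s)$, then $x_r\succ c$
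implies $y_s\succeq\ov c$.

\item[{\bf (Y4)}] Suppose that $x_p=a$ and $y_q=\ov a$, with $p>q$ and
$1\le a<n$ (configuration {\bf (C1)}). Let $W\in\{X,Z\}$ be ordinary. If
$q\le s<r\le p$ and $c=a+(p-r)+(s-q)$, then $w_s\succeq\ov c$ implies
$w_r\succ c$.

\item[{\bf (Y5)}] Suppose that $x_p,y_q\in\{n,\ov n\}$, with $p<q$ and
$\sigma(X)=-\sigma(Z)$ (configuration {\bf (C2)}). If $1\le s\le p$,
$q\le r\le m$ and $c=n-1-(r-s)$, then $x_r\succ c$ implies $y_s\succeq\ov c$.
\end{itemize}
\end{defi}

Here is the dictionary with the pictures of \cite{KKLS}. Their {\bf (Y2)}
superimposes $X$ on the first $m$ columns of $Z$ and requires inclusion of the
blocks outside $H_\la$, which says that $x_p\preceq y_p$. Each of the other
conditions takes the blocks in two regions, reflects one region, pushes the
blocks to the right, and requires that the first set lie in the second. In
color $c$ the regions occupy the following columns.
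\[
\begin{array}{c|l|l}
 &\text{first region}&\text{second region}\\ \hline
{\bf (Y1)}&\text{row $\ov c$ of $W$: all}
          &\text{row $c$ of $W$: those beyond } |W|-c\\
{\bf (Y3)}&\text{row $c$ of $X$: } n-c+1,\dots,m
          &\text{row $\ov c$ of $Z$: } 1,\dots,m-n+c\\
{\bf (Y4)}&\text{row $\ov c$ of $W$: } q,\dots,q+c-a
          &\text{row $c$ of $W$: } p-c+a,\dots,p
\end{array}
\]
In the last line $a\le c<a+p-q$. The two parallelograms of {\bf (Y5)} consist
of the positions (column $r$, row $c$) in $X$ and (column $s$, row $\ov c$) in
$Z$, for the triples $r,s,c$ listed in that condition. Since the rows of a wall
are right-justified, the inclusions are exactly the statements above.

\begin{remark}\label{rem:D}
In type $D_n$ three points need comment.

(a) The restriction on the summands in \eqref{eq:la} is not stated in
\cite{KKLS}. It excludes no weight, and it is necessary. If we used the
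expression $\omega_4+\omega_5$ for $D_4$, then $\tilde f_3H_\la$ would have
segments $1\,2\,4\,\ov4\mid1\,2\,3\,4$ and would violate {\bf (Y5)} with
$p=s=1$, $q=r=2$.

(b) The definitions for $B_n$ are carried over in \cite{KKLS} without saying
which layer of the central row is its lower half. We take the longer layer. A
layer fixed in advance would not do. For $D_4$ and $\la=2\omega_2$, it would
make {\bf (Y4)} reject one of $\ov4\,\ov3\mid3\,4$ and $4\,\ov3\mid3\,\ov4$,
although both lie in the component of $H_\la$ by Theorem \ref{thm:main}. The
one exception is {\bf (Y1)} for width $n$, where the lower layer is the one
that meets $H_\la$, as in the $D_5$ example of \cite{KKLS}. That layer must
then be strictly longer than the other, which is our clause on orientation.

(c) In the central row, the pictures for {\bf (Y3)} require each central color
of column $s+1$ of $X$ to occur in column $s$ of $Z$. Given {\bf (Y2)}, this is
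equivalent to our version. Indeed, if column $s+1$ of $X$ has one central
color, then column $s$ of $X$, and hence of $Z$, has the other.
\end{remark}

\begin{example}
The four walls drawn in \cite{KKLS} for $B_4$ and $\la=\omega_3+\la_4$ have the
words
\[
\cdots0\,\ov3\,\ov1\mid3\,0\,\ov2,\qquad
\cdots0\,\ov4\,\ov2\mid1\,0\,\ov1,\qquad
\cdots0\,\ov4\,\ov2\mid4\,0\,0,\qquad
\cdots0\,\ov3\mid1\,3\,\ov3 .
\]
The first lies in $Y(\la)$. The others violate, in turn, {\bf (Y1)} with $c=1$,
{\bf (Y3)} with $(r,s)=(3,2)$, and {\bf (Y4)} with $(a,p,q)=(3,2,1)$.
\end{example}

The four main theorems of \cite{KKLS} can now be stated together.

\begin{thm}\label{thm:main}
Let $\g$ be of type $A_n$, $C_n$, $B_n$ or $D_n$, and let $\la$ be any dominant
integral weight. Then $Y(\la)\cup\{0\}$ is stable under $\eit$ and $\fit$ for
$1\le i\le n$, and there is an isomorphism of $U_q(\g)$-crystals
$Y(\la)\to B(\la)$ that takes $H_\la$ to the highest weight vector.
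\end{thm}

\section{The Proof of the Realization Theorem}

We shall prove two statements.

\vskip 2mm
(1) If $Y\in Y(\la)$, $1\le i\le n$, and $Y'=\eit Y$ or $\fit Y$ is nonzero,
then $Y'\in Y(\la)$.

(2) The wall $H_\la$ lies in $Y(\la)$, and no other wall of $Y(\la)$ is killed
by all of $\tilde e_1,\dots,\tilde e_n$.

\vskip 2mm\noindent
By (1), $Y(\la)$ is a union of components of the $U_q(\g)$-crystal $\Y(\La)$.
By (2), there is exactly one component, and its highest weight vector is
$H_\la$. The theorem follows.

\vskip 3mm
We begin by turning the conditions into inequalities. In type $A_n$,
\eqref{eq:inc} gives $F(\la)=G(\la)$, and {\bf (Y2)} says that
$\ell_X(c)\le\ell_Z(c)$ for all $c$. In the other types, define for
$0\le c\le N$
\[
M_W(c)=c+\ell_W(c)-\bl_W(c),\qquad M(c)=c+\ell_X(c)-\bl_Z(c).
\]
Then $M_W(c)\ge c$, and $M_W=\infty$ for a spin segment. For $c\ge1$,
\eqref{eq:inc} gives $\ell_X(c)=\ell_X(c-1)-[c\in X]$ and
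$\bl_Z(c)=\bl_Z(c-1)+[\ov c\in Z]$. Therefore
\begin{gather}
M(c)=M(c-1)+1-[c\in X]-[\ov c\in Z],\label{eq:step}\\
\ell_X(a)-\ell_X(c)\le c-a,\qquad \bl_Z(c)-\bl_Z(a)\le c-a\qquad(a\le c).
\label{eq:lip}
\end{gather}
Put $\nu=n$ in types $C_n$ and $B_n$. In type $D_n$, put $\nu=n$ if
$\sigma(X)=\sigma(Z)\ne0$, and $\nu=n-1$ otherwise. In type $D_n$ the number
$M_W(N)-N$ counts the letters $n,\ov n$ of $W$, so in all three types
\begin{equation}\label{eq:nu}
N\le\nu\le M_W(N)\qquad(W=X,Z).
\end{equation}

\begin{lem}\label{lem:ineq}
In types $C_n$, $B_n$ and $D_n$, a wall in $G(\la)$ belongs to $Y(\la)$ if and
only if the following hold for all $0\le a\le c\le N$ and all adjacent pairs
$(Z,X)$.
\begin{itemize}
\item[\rm(I)] $|W|\le M_W(c)$ for every ordinary segment $W$.
\item[\rm(II)] $M(a)\le M_W(c)$ for $W=X,Z$.
\item[\rm(III)] $M(a)\le\nu$.
\item[\rm(IV)] In type $D_n$, segments of width $n$ are oriented as in $H_\la$.
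\end{itemize}
\end{lem}

\begin{proof}
The following translations are immediate from \eqref{eq:rows}. The condition
{\bf (Y1)} is (I) together with (IV). The condition {\bf (Y3)} says that
$M(c)\le n$ for all $c$. The condition {\bf (Y2)} is the case $a=c$ of (II),
together with $\{x_p,y_p\}\ne\{n,\ov n\}$ in type $D_n$. Also, in the
configuration {\bf (C1)} we have $M(a-1)=a+p-q$.

\vskip 2mm
Assume (I)--(IV). By \eqref{eq:inc}, an ordinary segment has
$w_p\succeq|W|-p+1$ whenever $|W|-p+1\le N$, and every segment has
$w_p\preceq\ov p$ for $p\le N$. Likewise the columns $p>N$ of a spin segment are
in the ground state. The two remaining bounds, for width $n$ in type $D_n$,
follow from \eqref{eq:inc} and (IV). Thus the wall lies in $F(\la)$.

In type $D_n$, the equality $\{x_p,y_p\}=\{n,\ov n\}$ would give
$M(n-1)\ge n>\nu$. So {\bf (Y1)}--{\bf (Y3)} hold. A violation of {\bf (Y4)}
would give $M_W(c)\le c+(r-1)-s=M(a-1)-1$, contrary to (II). A violation of
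{\bf (Y5)} would give $M(c)\ge c+r-(s-1)=n>\nu$, contrary to (III).

\vskip 2mm
Conversely, take a wall in $Y(\la)$. Suppose that (II) fails for some $W$ and
$c$; then $W$ is ordinary. Since $M(c)\le M_W(c)$, there is an $a$ with
$1\le a\le c$ and $M(a)\le M_W(c)<M(a-1)$. By \eqref{eq:step}, we have $x_p=a$
and $y_q=\ov a$ for some $p,q$, and $M_W(c)+1=M(a-1)=a+p-q$. Put $s=\bl_W(c)$
and $r=\ell_W(c)+1>s$. Then
\[
(p-r)+(s-q)=c-a .
\]
By {\bf (Y2)}, we have $p-r\le\ell_X(a)-\ell_X(c)$ and
$s-q\le\bl_Z(c)-\bl_Z(a)$. Both summands are thus at most $c-a$ by
\eqref{eq:lip}, and so both are nonnegative. Hence $q\le s<r\le p$, and
$a<M(a-1)\le n$. Since $w_s\succeq\ov c$ and $w_r\not\succ c$, this contradicts
{\bf (Y4)}. So (II) holds.

By {\bf (Y3)}, (III) can fail only in type $D_n$, with $\nu=n-1$ and $M(c)=n$
for some $c$. Then (II) gives $M_W(n-1)\ge n$ for $W=X,Z$. So both orientations
are nonzero, and they are opposite. Put $p=\ell_X(n-1)$ and $q=\bl_Z(n-1)+1$,
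so that $x_p,y_q\in\{n,\ov n\}$. We have $n+p-q=M(n-1)\le n$, and $p=q$ is
excluded by {\bf (Y2)}. Hence {\bf (C2)} holds. Also $c\ge1$, because
$M(0)=m=n$ would force equal orientations by (IV) and \eqref{eq:la}. Put
$r=\ell_X(c)$ and $s=\bl_Z(c)+1$. Then $r-s=n-1-c$, and \eqref{eq:lip} gives
$r-p\le r-s$ and $q-s\le r-s$. Thus $s\le p$ and $q\le r$. Since $x_r\succ c$
and $y_s\not\succeq\ov c$, this contradicts {\bf (Y5)}.
\end{proof}

Next we introduce the invariants. Fix $1\le i<N$. Give a vector
$z\in\{0,1\}^N$ the sign $+$ if $(z(i),z(i+1))=(0,1)$, the sign $-$ if this pair
is $(1,0)$, and no sign otherwise. Let $\eit$ and $\fit$ act on sequences of
such vectors by the bracket rule, exchanging the entries $i$ and $i+1$ of the
selected vector.

\begin{lem}\label{lem:path}
The operators $\eit$ and $\fit$ do not change the numbers
\[
T(z_1,\dots,z_k)=\min_{j_1\le\cdots\le j_N}\sum_{c=1}^N z_{j_c}(c),\qquad
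T^*(z_1,\dots,z_k)=\max_{j_1\ge\cdots\ge j_N}\sum_{c=1}^N z_{j_c}(c)
\]
attached to any consecutive terms $z_1,\dots,z_k$ of a sequence.
\end{lem}

\begin{proof}
Fix the $j_c$ with $c\ne i,i+1$. Their contribution does not change, and they
confine $j_i$ and $j_{i+1}$ to an interval. Consider the pairs
$(z_j(i),z_j(i+1))$ in this interval. For $T$, the least value of
$z_{j_i}(i)+z_{j_{i+1}}(i+1)$ is $2$ if all pairs are $(1,1)$. It is $0$ if some
pair is $(0,0)$ or some $+$ precedes some $-$. Otherwise it is $1$. These
alternatives are preserved, by {\bf (S)}. For $T^*$, exchange the values $0$ and
$2$ and the pairs $(0,0)$ and $(1,1)$.
\end{proof}

\noindent{\bf The Proof of Theorem \ref{thm:main} :}\ \ We start with (1). Since
$i\ne0$, the wall $Y'$ lies in $G(\la)$.

\vskip 3mm
{\bf (Case 1)} Suppose that $i<N$. Define vectors in $\{0,1\}^N$ by
\[
u_W(c)=[c\notin W],\qquad v_W(c)=[\ov c\in W].
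\]
Replace each ordinary segment by the two vectors $u_W,v_W$ (by $u_W$ alone in
type $A_n$), and a spin segment by $v_W$. The letters of a segment that carry
$i$-signs are among $i,\,i+1,\,\ov{i+1},\,\ov i$. They occur in this order, at
most once each, with signs $+,-,+,-$. So the replacement commutes with $\eit$
and $\fit$.

The sums of the first $c$ entries of $u_W$ and $v_W$ are $c+\ell_W(c)-|W|$ and
$\bl_W(c)$. Write $\doteq$ for equality up to a term that depends only on the
widths and on the total sums of the vectors, none of which change. A monotone
sequence $(j_c)$ is specified by the places where it passes from one vector to
the next. Hence, with $0\le a\le c\le N$,
\begin{align*}
T(u_W,v_W)&\doteq\min_c M_W(c),&
T(v_Z,u_X,v_X)&\doteq\min_{a\le c}\,\bigl(M_X(c)-M(a)\bigr),\\
T(v_Z,u_X)&\doteq-\max_a M(a),&
T^*(u_Z,v_Z,u_X)&\doteq\max_{a\le c}\,\bigl(M(a)-M_Z(c)\bigr).
\end{align*}
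The last formula is needed only when $Z$ is ordinary. In type $D_n$ the letters
$n,\ov n$ are untouched, so the orientations and $\nu$ do not change. By Lemma
\ref{lem:path}, $Y'$ satisfies (I)--(IV). In type $A_n$ we use instead
$T(u_Z,u_X)\doteq\min_c(\ell_Z(c)-\ell_X(c))$.

\vskip 3mm
{\bf (Case 2)} Suppose that $i$ is central. The row lengths with $c<N$ do not
change, so (I) and (II) hold in $Y'$ for $c<N$. For $c=N$ they will follow from
(IV), (III) and \eqref{eq:nu}. We therefore check (IV) and (III).

Call the letters $b$ of $W$ with $N\preceq b\preceq\ov N$ the {\it core} of $W$.
It has $M_W(N-1)-(N-1)$ letters, and it occupies the same columns in $Y$ and
$Y'$. In type $D_n$, {\it a segment whose core has at least two letters keeps
its orientation}. Indeed, the only such core with no letter $n$ or $\ov n$ is
$(n-1)\,\ov{n-1}$. Its signs cancel, so it is neither changed nor produced by a
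central operator. In any other case both the old and the new core contain a
letter $n$ or $\ov n$. The operator creates or destroys at most one such letter,
so the two cores have one in common.

By (I), this applies to the segments of width $n$, which gives (IV). If
$M(a)=n$ for some $a<N$, then by (II) it applies to $X$ and $Z$, so $\nu$ does
not change. Hence (III) holds in $Y'$ for $a<N$, in all three types.

It remains to show that $M(N)\le\nu$ in $Y'$. Let $d=M(N-1)-(N-1)$. If $d\le0$,
then $M(N)\le N\le\nu$ by \eqref{eq:step}. Let $d\ge1$. Then both cores are
nonempty by (II). Let $x=x_p$ be the left-most core letter of $X$, and $y=y_q$
the right-most core letter of $Z$, so that $p-q=d-1$. We claim that, both in $Y$
and in $Y'$,
\begin{equation}\label{eq:pair}
M(N)>\nu\iff\varphi_j(y)>0\text{ and }\varepsilon_j(x)>0
\text{ for some central }j.
\end{equation}
If $x=N$ or $y=\ov N$, both sides are false, since
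$M(N)\le M(N-1)\le\nu$. Otherwise $M(N)=N+d$, and in types $C_n$ and $B_n$ both
sides are true. In type $D_n$ we now have $x\in\{n,\ov n,\ov{n-1}\}$ and
$y\in\{n-1,n,\ov n\}$, so the right side says that $x\ne y$. Moreover, $\nu=n$
requires $x,y\in\{n,\ov n\}$. If $d=1$, then $M(N)=n$ and $p=q$, so $\nu=n$
exactly when $x=y$. If $d\ge2$, then $M(N-1)\le\nu$ forces $d=2$ and $\nu=n$.
Then $p=q+1$ gives $x\ne y$, while $M(N)=n+1$. This proves \eqref{eq:pair}.

No letter between $y$ and $x$ carries a central sign. So the right side of
\eqref{eq:pair} has the same truth value in $Y$ and $Y'$. For $j=i$ this is
{\bf (S)}, and the signs of the other central color, if there is one, do not
change. It is false in $Y$, hence in $Y'$. This proves (1).

\vskip 3mm
We turn to (2). In $H_\la$ we have $M_W(c)=\max(|W|,c)$ for ordinary $W$, and
$M=M_X$. The widths increase weakly to the left, and $m=n$ implies $\nu=n$ by
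\eqref{eq:la}. So $H_\la\in Y(\la)$; in type $A_n$ this is clear from
{\bf (Y2)}.

Suppose that $Y\in Y(\la)$ is killed by $\tilde e_1,\dots,\tilde e_n$ and that
$Y\ne H_\la$. Let $x$ be the letter of the left-most column in which $Y$ exceeds
$H_\la$. If this column is in the spin segment, then $x\succeq\ov N$. Such a
letter carries a noncentral $-$ or two central ones, whereas the tail to its
left supplies only one central $+$. This is impossible.

So $x=x_p$ lies in an ordinary segment $X$, where it is preceded by
$1,2,\dots,r$ with $r=m-p<n$. Let $\mu$ be the sum of the terms of
\eqref{eq:la} that belong to the segments left of $X$. Choose $i\ne0$ with
$\varepsilon_i(x)>0$. All minus signs cancel, so $(\mu+\omega_r)(h_i)>0$.

Suppose that $\omega_r(h_i)>0$. Then $i=r$, or $i$ is central and $r=n-1$ in
type $D_n$. Since $x$ exceeds the letter of $H_\la$ in its column, this is
impossible in type $A_n$ and forces $x=\ov r$ in the other types. But then
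$M_X(r)\le r+(m-r)-1<m$, contrary to (I).

Hence $\mu(h_i)>0$, and $X$ has a left neighbor $Z$, which agrees with $H_\la$.
Suppose that $Z$ is ordinary. By \eqref{eq:la}, either $Z=1\,2\cdots k$ with
$k\le i$, or $Z=1\cdots(n-1)\,\ov n$ with $i=n-1$. In both cases no letter
$b\preceq y_p$ has $\varepsilon_i(b)>0$, which contradicts {\bf (Y2)}.

Finally, suppose that $Z$ is the spin segment. Then $i$ is central, so
$x\succ N$. Since $\bl_Z(N)=0$, (III) gives $p\le\ell_X(N)\le\nu-N$. This forces
type $D_n$, $p=\ell_X(N)=1$ and $\sigma(X)=\sigma(Z)$, whence $x=y_1$. But
$\varphi_i(y_1)=\mu(h_i)>0$, so $\varepsilon_i(y_1)=0$. This contradiction
proves (2), and with it the theorem. \qed

\begin{thebibliography}{99}

\bibitem{GG} T. Gerber, J. Gruber, \emph{Highest weight components of tensor
product crystals are Schubert bi-crystals}, arXiv:2612.26342.

\bibitem{Gr} C. Greene, \emph{An extension of Schensted's theorem}, Adv. Math.
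\textbf{14} (1974), 254--265.

\bibitem{HK} J. Hong, S.-J. Kang, \emph{Introduction to Quantum Groups and
Crystal Bases}, Grad. Stud. Math. \textbf{42}, Amer. Math. Soc., 2002.

\bibitem{Kang} S.-J. Kang, \emph{Crystal bases for quantum affine algebras and
combinatorics of Young walls}, Proc. London Math. Soc. (3) \textbf{86} (2003),
29--69; arXiv:math/0207283.

\bibitem{KKLS} S.-J. Kang, J.-A. Kim, H. Lee, D.-U. Shin, \emph{Young wall
realization of crystal bases for classical Lie algebras}, Trans. Amer. Math.
Soc. \textbf{356} (2004), 2349--2378. Our references are to the version
arXiv:math/0309095.

\bibitem{Kas91} M. Kashiwara, \emph{On crystal bases of the $q$-analogue of
universal enveloping algebras}, Duke Math. J. \textbf{63} (1991), 465--516.

\bibitem{KN} M. Kashiwara, T. Nakashima, \emph{Crystal graphs for
representations of the $q$-analogue of classical Lie algebras}, J. Algebra
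\textbf{165} (1994), 295--345.

\bibitem{KS} J.-A. Kim, D.-U. Shin, \emph{Correspondence between Young walls and
Young tableaux realizations of crystal bases for the classical Lie algebras},
arXiv:math/0303287.

\bibitem{Kwon1} J.-H. Kwon, \emph{Super duality and crystal bases for quantum
orthosymplectic superalgebras}, I and II, arXiv:1301.1756 and arXiv:1402.0152.

\bibitem{Kwon3} J.-H. Kwon, \emph{Lusztig data of Kashiwara--Nakashima tableaux
in types $B$ and $C$}, arXiv:1610.02640.

\bibitem{Lec} C. Lecouvey, \emph{Schensted-type correspondences and plactic
monoids for types $B_n$ and $D_n$}, arXiv:math/0211444.

\bibitem{vL} M. A. A. van Leeuwen, \emph{Double crystals of binary and integral
matrices}, arXiv:math/0605420.

\bibitem{Sh} J. T. Sheats, \emph{A symplectic jeu de taquin bijection between
the tableaux of King and of De Concini}, Trans. Amer. Math. Soc. \textbf{351}
(1999), 3569--3607.

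\end{thebibliography}

\end{document}
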